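\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\def\dist{\mathop{\rm dist}\nolimits}
\def\diam{\mathop{\rm diam}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\epsilon}
\begin{document}
\begin{center}
{\large\bf A necessary and sufficient self-adjointness criterion for
the Schr\"odinger operator with infinitely many point interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Schr\"odinger operator with point interactions on a locally
finite set $\Gamma\subset\R^d$ $(d=1,2,3)$ is self-adjoint for all real coupling
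constants if and only if $\Gamma$ contains no sequence of distinct points
$\gamma_n$ with $\sum|\gamma_{n+1}-\gamma_n|^2<\infty$. No regularity of $\Gamma$
is assumed. The main part is the necessity for $d=2,3$. As an application, we find
the exact threshold for Poisson configurations with growing intensity.
\end{abstract}

\section{Introduction}
Fix $d\in\{1,2,3\}$ and a locally finite set $\Gamma\subset\R^d$. Let
$H_{\Gamma,\max}$ be the adjoint in $L^2(\R^d)$ of $-\Delta$ on
$C_0^\infty(\R^d\setminus\Gamma)$. Its domain consists of the $u\in L^2$ with
$\Delta u\in L^2$; the Laplacian is always taken on $\R^d\setminus\Gamma$.
For $d=2,3$, such a function behaves near $\gamma\in\Gamma$ as
\[
u(x)=u_{\gamma,0}\log|x-\gamma|+u_{\gamma,1}+o(1),\qquad
u(x)=u_{\gamma,0}|x-\gamma|^{-1}+u_{\gamma,1}+o(1),
\]
respectively. Given real numbers $\alpha=(\alpha_\gamma)_{\gamma\in\Gamma}$, the
Schr\"odinger operator with \textit{point interactions} $H_{\Gamma,\alpha}$ is the
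restriction of $H_{\Gamma,\max}$ by the following conditions at all
$\gamma\in\Gamma$:
\begin{equation}\label{bc}
\begin{array}{cl}
u(\gamma+0)=u(\gamma-0),\quad u'(\gamma+0)-u'(\gamma-0)=\alpha_\gamma u(\gamma)&(d=1),\\[1mm]
u_{\gamma,1}=-2\pi\alpha_\gamma u_{\gamma,0}&(d=2),\\[1mm]
u_{\gamma,1}=4\pi\alpha_\gamma u_{\gamma,0}&(d=3).
\end{array}
\end{equation}
We ask for which sets $\Gamma$ this operator is self-adjoint for every $\alpha$.

For uniformly discrete $\Gamma$ the self-adjointness is classical; see
\cite{AGHH,MS}. It can fail when the points come close to each other at infinity.
Shubin Christ--Stolz \cite{CS} gave an example on the line with gaps $1/n$.
The following result was obtained by a reduction to Jacobi matrices (it is stated
in \cite{KM} on the half-line).

\begin{theorem}[Kostenko--Malamud \cite{KM}]\label{thmKM}
Let $\Gamma=\{\gamma_n\}_{n\in\mathbb Z}\subset\R$ be increasing and put
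$d_n=\gamma_{n+1}-\gamma_n$. If $\sum_{n>0}d_n^2=\sum_{n<0}d_n^2=\infty$, then
$H_{\Gamma,\alpha}$ is self-adjoint for all $\alpha$.
\end{theorem}
\noindent
They also proved a converse for log-convex sequences $d_n$
\cite[Proposition 5.9]{KM}; further examples are in \cite{KT}. In dimensions two
and three, the best criterion that we know of in the literature is the following.

\begin{theorem}[Kaminaga--Mine--Nakano \cite{KMN}]\label{thmKMN}
Let $d=1,2,3$. If for some $R>0$ the $R$-neighborhood of $\Gamma$ has no unbounded
connected component, then $H_{\Gamma,\alpha}$ is self-adjoint for all $\alpha$.
\end{theorem}

We show that the exact condition is the following one.

\begin{assumption}\label{ass}
Every infinite sequence $\gamma_0,\gamma_1,\ldots$ of distinct points of $\Gamma$
satisfies $\sum_n|\gamma_{n+1}-\gamma_n|^2=\infty$.
\end{assumption}

\begin{theorem}\label{main}
Let $d=1,2,3$ and let $\Gamma\subset\R^d$ be locally finite. Then
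$H_{\Gamma,\alpha}$ is self-adjoint for every $\alpha\in\R^\Gamma$ if and only if
Assumption \ref{ass} holds.
\end{theorem}
\noindent
The steps of a sequence violating Assumption \ref{ass} are eventually shorter than
$2R$, so Theorem \ref{main} contains Theorem \ref{thmKMN}. It also contains Theorem
\ref{thmKM}, and removes the regularity hypothesis from its converse. It shows that
self-adjointness for all $\alpha$ is invariant under bi-Lipschitz maps of $\Gamma$
and does not depend on the ambient dimension. For example, if $e_1$ is a unit vector
and $t>0$, the set $\{n^te_1\}_{n\ge1}$ has this property exactly when $t\ge1/2$.

In \cite{KMN}, Theorem \ref{thmKMN} is combined with continuum percolation to treat
the homogeneous Poisson configuration (for $d=1$ see Minami \cite{Mi}). This is the
case $\beta=0$ of the next result.

\begin{corollary}\label{poisson}
Let $\Gamma_\omega$ be the Poisson configuration in $\R^d$ with intensity measure
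$\lambda(1+|x|)^\beta dx$, where $\lambda>0$, $\beta\ge0$. If $\beta\le d$, then
almost surely $H_{\Gamma_\omega,\alpha}$ is self-adjoint for all $\alpha$. If
$\beta>d$, then almost surely it is not self-adjoint for some $\alpha$.
\end{corollary}

The sufficiency in Theorem \ref{main} is a short cut-off argument, of the kind used
on complete manifolds \cite{Ga} and in \cite{KMN}. Our cut-off functions are
suggested by the comparison between the edge-squared metric and the nearest
neighbor metric in computational geometry \cite{CFM,CMS}.

Most of the paper concerns the necessity for $d=2,3$. We have to place complex
charges on $\Gamma$ so that their Coulomb potential lies in $L^2$ and carries a
current to infinity, with no loss at the points of $\Gamma$. There is no Jacobi
matrix here: all charges interact, the interaction has long range, and the geometry
of $\Gamma$ is arbitrary. We first show that any sufficiently rich finite set
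contains a \textit{node}, on which the conservation laws at the single points reduce
to one law for the whole set. Next we string nodes along the given sequence so that
consecutive nodes interact. The only obstacle is a pair of circles which is
M\"obius equivalent to a circle and its axis, and it can be bypassed. A shortest
path argument then makes the consecutive interactions dominant, and a fixed point
theorem gives the charges. The resulting $\alpha$ is not explicit, and we do not
determine the values of the deficiency indices.

Section 2 proves the sufficiency, section 3 the necessity, and section 4 Corollary
\ref{poisson}. The appendix collects the facts on analytic functions that we use.

As for notation, $B_r(x)$ is the open ball, and $(\cdot,\cdot)$ is the inner product
of $L^2(\R^d)$, antilinear in the first entry. A set is \textit{$r$-separated} if its
points have mutual distances at least $r$. The letters $c,C$ denote positive
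constants which may change from line to line.

\section{Self-adjointness}
\subsection{The Green formula}
Put $[u,v]=(H_{\Gamma,\max}u,v)-(u,H_{\Gamma,\max}v)$. We quote the following from
\cite[section 2]{KMN}; it holds for every locally finite $\Gamma$.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(i)] $D(H_{\Gamma,\max})$ is preserved by multiplication by functions in
$C_0^\infty(\R^d)$ which are constant near each point of $\Gamma$.
\item[(ii)] Let $d=2,3$. If $u,v\in D(H_{\Gamma,\max})$ and one of them has bounded
support, then
$[u,v]=c_d\sum_\gamma(\overline{u_{\gamma,0}}v_{\gamma,1}-\overline{u_{\gamma,1}}v_{\gamma,0})$,
where $c_2=2\pi$, $c_3=-4\pi$.
\item[(iii)] The restriction of $H_{\Gamma,\alpha}$ to functions of bounded support
is symmetric, and its adjoint is $H_{\Gamma,\alpha}$.
\end{enumerate}
\end{proposition}
\noindent
By (iii), $H_{\Gamma,\alpha}$ is self-adjoint if and only if $[u,u]=0$ on its domain.

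\subsection{Proof of Theorem \ref{main}: sufficiency}
Let Assumption \ref{ass} hold. We may assume $\Gamma\neq\emptyset$. Fix
$\gamma_0\in\Gamma$, and let $F(\gamma)$ be the infimum of
$\sum|\gamma_{j+1}-\gamma_j|^2$ over finite sequences of distinct points of $\Gamma$
from $\gamma_0$ to $\gamma$. Each set $\{F<R\}$ is finite. Indeed, the sequences with
sum less than $R$ form a locally finite tree without infinite branch, and K\"onig's
lemma applies. Hence
\[
f(x)=\min_{\gamma\in\Gamma}\bigl(F(\gamma)+3|x-\gamma|^2\bigr)
\]
is locally Lipschitz and tends to $\infty$ as $|x|\to\infty$. If $\gamma$ attains the
minimum and $\gamma'\in\Gamma$ is nearest to $x$, then
$F(\gamma')\le F(\gamma)+|\gamma-\gamma'|^2$ gives
\[
3|x-\gamma|^2\le|\gamma-\gamma'|^2+3|x-\gamma'|^2\le2|x-\gamma|^2+5|x-\gamma'|^2 .
\]
So $|\nabla f|\le14\dist(\cdot,\Gamma)$ a.e. Put $\rho=\min(1,\dist(\cdot,\Gamma))$
and $\chi_R=\min(1,(2-f/R)_+)$ for $R\ge1$. Then $\chi_R$ has compact support and
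tends to $1$ as $R\to\infty$. On its support $\dist(\cdot,\Gamma)\le R^{1/2}$, so
$|\nabla\chi_R|\le14R^{-1/2}\rho$.

Let $u\in D(H_{\Gamma,\alpha})$. For $\eta=\min((\rho-s)_+,(s^{-1}-|x|)_+)$,
integration by parts gives
$\|\eta\nabla u\|^2\le\|u\|\|\Delta u\|+2\|u\|\|\eta\nabla u\|$. Letting $s\to0$ we
get $\rho\nabla u\in L^2$. Thus the current $j=\Im(\bar u\nabla u)$ satisfies
$\rho j\in L^1$. We claim that
\begin{equation}\label{cons}
\int\bigl(\chi\Im(\bar u\Delta u)+\nabla\chi\cdot j\bigr)dx=0
\end{equation}
for every compactly supported Lipschitz $\chi$ with $|\nabla\chi|\le C\rho$. This is
clear if $\chi$ vanishes near $\Gamma$. If $\chi$ vanishes on $\Gamma$, then
$\chi=O(\rho^2)$. Cutting it off at distance $s$ from $\Gamma$ changes the integral
by $O(\int_{\rho<2s}(|u\Delta u|+\rho|j|)dx)$, which tends to $0$. If $\chi=\zeta^2$
with a real $\zeta$ as in Proposition \ref{known} (i), the integral is
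$\Im(\zeta u,\Delta(\zeta u))$, which vanishes by (iii). A general $\chi$ is a linear
combination of functions of these types. Taking $\chi=\chi_R$ in (\ref{cons}) and
letting $R\to\infty$, we obtain $[u,u]=0$. \qed

\section{Non-self-adjointness}
\subsection{Proof of Theorem \ref{main}: necessity}
Throughout section 3 we suppose that Assumption \ref{ass} fails.

Let first $d=1$. The offending sequence tends to, say, $+\infty$, and its steps
cover all gaps of $\Gamma$ on a half-line. So the points $\gamma_0<\gamma_1<\cdots$
of $\Gamma$ on that half-line have square summable gaps $d_n=\gamma_{n+1}-\gamma_n$.
Put $d_{-1}=0$ and choose successively $u_n\in\C$ with $|u_n|^2=d_{n-1}+d_n$ and
$\Im(\bar u_nu_{n+1})=d_n$. The piecewise linear function with $u(\gamma_n)=u_n$ is in
$L^2(\gamma_0,\infty)$, and $\Im(\bar uu')=1$. Therefore the jump of $u'$ at
$\gamma_n$, $n\ge1$, is a real multiple of $u_n$. Cut $u$ off smoothly inside
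$(\gamma_0,\gamma_1)$ and extend it by zero to the left. The result satisfies
(\ref{bc}) for some real $\alpha$, and $\Im(u,u'')=1$. So $H_{\Gamma,\alpha}$ is not
self-adjoint.

From now on $d=2,3$. The rest of the section proves the following.

\begin{proposition}\label{source}
There is $u\in D(H_{\Gamma,\max})$ with $\Delta u=0$ such that
$\Im(\overline{u_{\gamma,0}}u_{\gamma,1})\ne0$ for exactly one $\gamma\in\Gamma$.
\end{proposition}

This implies the necessity. Let $\zeta$ be a cut-off function equal to $1$ near the
exceptional point and to $0$ near the other points of $\Gamma$, and put
$v=u-\zeta u$. By Proposition \ref{known} (ii), $0=[u,u]=[v,v]+[\zeta u,\zeta u]$ and
the last term is not zero. So $[v,v]\ne0$, while all
$\overline{v_{\gamma,0}}v_{\gamma,1}$ are real. At each $\gamma$ with $v_{\gamma,0}=0$
add $t_\gamma v_{\gamma,1}\phi_\gamma$ to $v$, where $t_\gamma>0$ and $\phi_\gamma$ is
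$\log|x-\gamma|$ or $|x-\gamma|^{-1}$, cut off away from the other points. If the
$t_\gamma$ are small enough, the sum is small in the graph norm and $[v,v]\neq0$
persists. Now $v$ satisfies (\ref{bc}) for some real $\alpha$. \qed

\medskip
Let $G(x)=-(2\pi)^{-1}\log|x|$ for $d=2$, $G(x)=(4\pi|x|)^{-1}$ for $d=3$, and
$G_y=G(\cdot-y)$. A \textit{charge} is a finitely supported function
$q:\R^d\to\C$. We write
\[
Gq(x)=\sum_{y\ne x}G(x-y)q_y,\qquad \langle q,f\rangle=\sum_y\bar q_yf(y),\qquad
\|q\|_1=\sum_y|q_y| .
\]
Let $P_l$ be the space of real polynomials of degree less than $l$. A charge is
\textit{$l$-neutral} if it annihilates $P_l$.

\subsection{Nodes}
\begin{definition}\label{defnode}
An $(N,m',L)$-node is a finite set $Y\subset\R^d$, with a subset $Y^\circ$ of $N$
points and a point $y_0\in Y$, which has the following property. To every $1$-neutral
charge $\mu$ on $Y^\circ$ and every $\Phi\in\C^Y$ one can assign, continuously in
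$(\mu,\Phi)$, an $m'$-neutral charge $r$ on $Y$ such that
\[
\|r\|_1\le L\bigl(\|\mu\|_1+(\diam Y)^{d-2}\|\Phi\|_\infty\bigr)
\]
and $q=\mu+r$ satisfies
\begin{equation}\label{flux}
\Im\bigl(\bar q_y(Gq(y)+\Phi(y))\bigr)=0\qquad(y\in Y\setminus\{y_0\}).
\end{equation}
\end{definition}
\noindent
The notion is invariant under translations and dilations. For $d=2$ this uses
$\sum q_y=0$.

\begin{proposition}\label{node}
Given $N,m'$ and $a>0$, there is $L$ such that, for all small $\e>0$, every
$\e^a$-separated subset of a unit ball with at least $1/\e$ points contains an
$(N,m',L)$-node.
\end{proposition}

\begin{proof}
\textit{Step 1: a limit set.} Otherwise there are $\e_n\to0$ and such sets $X_n$
containing no $(N,m',n)$-node. Choose a closed ball $B$ of radius $s\in[\e_n^a,1]$
maximizing $s^{-1/(2a)}\#(X_n\cap B)$. It contains at least $\e_n^{-1/2}$ points, so
$s/\e_n^a\to\infty$. Replace $X_n$ by $X_n\cap B$ and rescale $B$ to the unit ball.
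The uniform probability on $X_n$ then gives mass at most $t^{1/(2a)}$ to balls of
radius $t\ge\e_n^a/s$.

All limits in $n$ are taken along a fixed free ultrafilter, and statements about $n$
are meant to hold on a set of this ultrafilter. The Hausdorff limit $K$ of $X_n$
carries a non-atomic probability, so it is uncountable. Let $\pi_n:K\to X_n$ be a
nearest point map. Let $M$ be a hull of $K$ (Lemma \ref{hull}), which we may take to
be a coordinate box, and let $K_0\subset K\cap M$ be a Cantor set. We note:
\begin{quote}
(I) A nontrivial finite linear combination of functions $G_b$, $b\in M$, has only
countably many zeros in $K_0$.
\end{quote}
Otherwise it vanishes on a component of $M$ minus the points $b$. If $\dim M\ge2$,
this set is connected, and the singularities give a contradiction. If $\dim M=1$,
then $G_b$ ($d=3$), or its derivative along $M$ ($d=2$), continues from that component
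to a meromorphic function on $M$ whose only pole is $b$. This is again a contradiction.

\textit{Step 2: points for cancelling moments.} Put $P=P_{m'}$, $k=\dim P$, and start
with $K'=K_0$. Choose $\xi^n\in P$ and $b^n\in\pi_n(K')$ with
$\xi^n(b^n)=1=\max_{\pi_n(K')}|\xi^n|$. Replace $K'$ by a Cantor subset which misses
$b=\lim b^n$. Repeat this with the polynomials vanishing at the points already chosen,
until all of them vanish on $\pi_n(K')$. We obtain a \textit{block} $B^n$ of at most $k$
points, with limit $B$. Solving a triangular system, we find that on $\pi_n(K')$
\begin{equation}\label{block}
\xi=\sum_{b\in B}\xi(b^n)c^n_b,\qquad|\xi|\le2^k\max_{B^n}|\xi|\qquad(\xi\in P),
\end{equation}
with polynomials $c_b^n\in P$ bounded there by $2^k$.

Construct in this way successive blocks $B_0,B_0',\ldots,B_k,B_k'$, and let $K'$ denote
the final Cantor set. The blocks and $K'$ are pairwise disjoint, and (\ref{block}) for
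one block also holds on all later blocks. Let $\Xi$ be the space of pointwise limits on
$K'$ of uniformly bounded sequences $\xi^n\circ\pi_n$, $\xi^n\in P$. Determinants of
order $k+1$ vanish in the limit, so $\dim\Xi\le k$.

Consider a pair $(B,B')=(B_j,B_j')$. For $b\in B$ let $\lambda_b^n$ be the maximum of
$|c_b^n|$ on $(B')^n$. If it is zero, then $c^n_b$ vanishes on $\pi_n(K')$ too, and we
drop $b$ from $B$. For the other $b$ put $\lambda_b=\lim\lambda_b^n$, which may be zero,
and define $\tilde c_b$ on $B'\cup K'$ as the limit of $c_b^n/\lambda_b^n$ at the
corresponding points. By (\ref{block}) for $B'$, every linear combination $\xi$ of the
$\tilde c_b$ satisfies
\begin{equation}\label{control}
\xi|_{K'}\in\Xi,\qquad\sup_{K'}|\xi|\le2^k\max_{B'}|\xi| .
\end{equation}
A charge $v$ on $B'\cup K'$ is always understood to be \textit{completed} on $B$ by
\begin{equation}\label{complete}
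v_b=\lambda_b\tilde v_b,\qquad\tilde v_b=-\sum_{y\notin B}\tilde c_b(y)v_y .
\end{equation}
Off $B$ we put $\tilde v=v$. The same formulas for finite $n$, with $\lambda_b^n$ and
$c_b^n/\lambda_b^n$, produce $m'$-neutral charges.

\textit{Step 3: a rigid charge.} For each $x\in K'$ fix a sequence $x_\nu\to x$ in
$K'\setminus\{x\}$ such that $(x_\nu-x)/|x_\nu-x|$ has a limit $e(x)\in T_xM$. Write
\[
\dot f(x)=\lim_{\nu\to\infty}\frac{f(x_\nu)-f(x)}{|x_\nu-x|}
\]
when the limit exists. Let $\xi_1,\xi_2,\ldots$ be a basis of the space of those
$\xi\in\Xi$ for which $\dot\xi$ exists off a countable set. Let $\Sigma$ be a hull of
the set of points
\[
\hat x=(x,e(x),\xi_1(x),\dot\xi_1(x),\xi_2(x),\dot\xi_2(x),\ldots)
\]
in the product of $M$ and a Euclidean space. By Lemma \ref{hull}, the projection
$\Sigma\to M$ has its maximal rank at all but countably many $\hat x\in\Sigma$. That
rank is $\dim M$, by the rank theorem and the minimality of $\dim M$. So we may shrink
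$\Sigma$ to a coordinate box on which the projection is a coordinate projection, with
image disjoint from the blocks, and such that $E=\{x;\ \hat x\in\Sigma\}$ is uncountable.

By (I) and $\dim\Xi\le k$, one of the $k+1$ pairs $(B,B')$ has this property:
\begin{quote}
(II) If $w$ is a real charge on $B\cup B'$, $\xi\in\Xi$, and $Gw+\xi=0$ on $E$ off a
countable set, then $w=0$.
\end{quote}
Here $w$ is arbitrary, not subject to (\ref{complete}). Fix this pair. Take a generic
real charge $v$ on $B'$, so that $\tilde v$ has no zero on $B\cup B'$. By (I) we can
choose $y_0\in E$ with $Gv(y_0)\ne0$ and, if $\dim M=1$, with uncountably many points of
$E$ on each side. Add to $v$ a small charge $t>0$ at $y_0$. Then $\tilde v$ still has no
zero on $B\cup B'$, and $V:=Gv=tG_{y_0}+V_0$ with $V_0(y_0)\neq0$. We claim:
\begin{quote}
(III) Let $w,\xi$ be as in (II) and $u=Gw+\xi$. If $(u/V)^{\textstyle\cdot}=0$ on $K'$
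off a countable set, then $w=0$.
\end{quote}
Here ``as in (II)'' means only that $w$ is a real charge on $B\cup B'$ and $\xi\in\Xi$.
Under the hypothesis of (III), $\dot\xi$ exists off a countable set. So $u,\dot u$ are
analytic functions of $\hat x\in\Sigma$, and so are $V,\dot V$ away from the fiber over
$y_0$. Each component of the complement of this fiber contains uncountably many $\hat x$.
Hence $\dot uV=u\dot V$ holds on the whole complement.

Restrict this identity to a coordinate segment through $\hat y_0$, with parameter $s$,
whose projection has initial velocity close to $e(y_0)$. On it, $|x-y_0|$ is $|s|$ times
a positive analytic function. Suppose $u\not\equiv0$ on the segment. If $d=2$, then
$V+(2\pi)^{-1}t\log|s|$ is analytic and $\dot V$ is meromorphic with a pole at $0$. So
$\dot u\log|s|$ is meromorphic. This forces $\dot u\equiv0$ and then $u\equiv0$. If $d=3$,
then $G_{y_0}={\rm sgn}(s)g_1$ and $\dot G_{y_0}={\rm sgn}(s)g_2$, where $g_l$ is
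meromorphic with a pole of order exactly $l$ at $0$. Comparing $s>0$ and $s<0$ gives
$\dot ug_1=ug_2$ and $\dot uV_0=u\dot V_0$. So $g_2V_0=g_1\dot V_0$, which contradicts
$V_0(y_0)\ne0$. The segments cover an open set, so $u=0$ on $\Sigma$, and (II) gives (III).

\textit{Step 4: finitely many tests.} On the finite-dimensional space $U$ of pairs
$(w,\xi)$, with any norm, consider the functionals
\[
\Lambda_{x,\nu}(w,\xi)=\frac{(u/V)(x_\nu)-(u/V)(x)}{|x_\nu-x|},\qquad u=Gw+\xi .
\]
Let $U_0$ be the space of pairs on which they tend to $0$ as $\nu\to\infty$ for all but
countably many $x$. Let $U_1$ be a complement of $U_0$, of dimension $D$. Discard the
countably many $x$ for which $x=y_0$, or $V(x)=0$, or $\Lambda_{x,\nu}\not\to0$ on $U_0$.
The $[0,\infty]$-valued seminorms $\limsup_\nu|\Lambda_{x,\nu}|$ have no common nonzero
null vector in $U_1$, even after finitely many more $x$ are discarded. So there are
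disjoint finite sets $T_1,\ldots,T_D$ such that
$\max_{x\in T_l}\limsup_\nu|\Lambda_{x,\nu}|\ge2c\|\cdot\|$ on $U_1$ for each $l$.

Given $\nu_0$, compactness yields finite sets $\mathcal L_l$ of functionals
$\Lambda_{x,\nu}$, $x\in T_l$, $\nu\ge\nu_0$, with
$\max_{\mathcal L_l}|\Lambda|\ge c\|\cdot\|$ on $U_1$. As in Auerbach's lemma, choose
$\Lambda_l\in\mathcal L_l$ maximizing $|\det(\Lambda_1,\ldots,\Lambda_D)|$ on $U_1$. The
maximum is positive. On the $l$-th dual basis vector all $\Lambda\in\mathcal L_l$ are
at most $1$ in modulus, so this vector has norm at most $1/c$. Since $w=0$ on $U_0$ by (III),
\begin{equation}\label{tests}
\|w\|_1\le C\max_l|\Lambda_l(w,\xi)|+o(1)\|(w,\xi)\|\qquad\mbox{on }U .
\end{equation}
Here and in Step 5, $o(1)$ refers to $\nu_0\to\infty$, and constants do not depend on
$\nu_0$. Let $(z_l,z_l')$ be the pair $(x,x_\nu)$ defining $\Lambda_l$, and
$Z=\{z_1,\ldots,z_D\}$. The $z_l$ are distinct points of a fixed finite set, and
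$|z_l-z_l'|=o(1)$.

\textit{Step 5: surjectivity.} Add real charges at the points $z_l'$ to $v$ so that $Gv=0$
on $Z$. The matrix of this system is ${\rm diag}(G(z_l-z_l'))+O(1)$. Hence the added charges
are $o(1)$, and they are nonzero because $V(z_l)\ne0$. From now on $v$ is the new charge,
while $V$ is unchanged. By (I) there is a set $Y^\circ$ of $N$ further points of $K'$ at
which $Gv\ne0$. Put
\[
Y=B\cup B'\cup\{y_0\}\cup Z\cup\{z_1',\ldots,z_D'\}\cup Y^\circ .
\]
We show that for large $\nu_0$ the map
\begin{equation}\label{onto}
h\mapsto\bigl(\tilde h_yGv(y)-\tilde v_yGh(y)\bigr)_{y\in Y\setminus(Z\cup\{y_0\})},
\end{equation}
defined on completed real charges on $Y$, is onto. Let $\chi$ annihilate its range. Extend
$\chi$ by zero to $Y$ and put $w=\chi\tilde v$. Inserting (\ref{complete}) for $h$, we get
\begin{equation}\label{dual}
\chi_yGv(y)=Gw(y)+\xi(y)\qquad(y\in Y\setminus B),
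\end{equation}
where $\xi=\sum_b(\chi_bGv(b)-\lambda_bGw(b))\tilde c_b$. By (\ref{dual}) on $B'$ and
(\ref{control}), $\sup|\xi|\le C\|w\|_1$. Then (\ref{dual}) at $z_l$ gives
$w_{z_l'}=o(1)\|w\|_1$.

Let $w'$ be the restriction of $w$ to $B\cup B'$. Fix $l$, and let $V^*$ and $u^*$ be $Gv$
and $Gw+\xi$ with the term of $z_l'$ omitted. By $Gv(z_l)=0$ and (\ref{dual}), the quotient
$u^*/V^*$ has the same value $\chi_{z_l'}=O(\|w\|_1)$ at $z_l$ and at $z_l'$. In $C^1$ near
$z_l$ we have $V^*-V=o(1)$ and $u^*-(Gw'+\xi)=o(1)\|w\|_1$. Therefore
$\Lambda_l(w',\xi)=o(1)\|w\|_1$, and (\ref{tests}) yields $\|w\|_1=o(1)\|w\|_1$. So $w=0$ and
$\xi=0$. Thus $\chi$ vanishes wherever $\tilde v\neq0$, and on $Y^\circ$ by (\ref{dual}).
Hence $\chi=0$. We fix such a $\nu_0$.

\textit{Step 6: return to $X_n$.} Replace the points of $Y$ by the corresponding points of
$X_n$, and use the completion for finite $n$. Let $\|\mu\|_1+\|\Phi\|_\infty\le c$ with $c$
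small. Keep the values of $v$ on $B'\cup\{y_0\}$, and adjust those at the $z_l'$ so that
$G(v+\Im\mu)+\Im\Phi=0$ on $Z$. Put $r=h+iv$ with a completed real charge $h$. Then
(\ref{flux}) holds on $Z$. The other equations (\ref{flux}), divided by $\lambda_b^n$ at
$b\in B$, form a linear system for $h$ whose matrix is close to that of (\ref{onto}). Its
solution of least Euclidean norm is continuous in $(\mu,\Phi)$ and bounded independently of $n$.

For general $(\mu,\Phi)\ne0$ take $t\,r(\mu/t,\Phi/t)$ with
$t=(\|\mu\|_1+\|\Phi\|_\infty)/c$, and take $0$ at the origin. So $X_n$ contains an
$(N,m',L)$-node with $L$ independent of $n$, a contradiction.
\end{proof}

\subsection{Interaction of two nodes}
Let $Q_y$ be the polynomial $|\cdot-y|^2$. We call disjoint four-point sets $T,T'$
\textit{dual} if the matrix $(|x-y|^2)_{x\in T,y\in T'}$ has rank one. For disjoint finite
sets $X,X'$ and a fixed $m\ge1$ put
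\[
\mathcal I(X,X')=\dist(X,X')^{d-2}\max|\langle\mu,G\mu'\rangle| ,
\]
the maximum being over real $m$-neutral charges on $X$ and $X'$ with
$\|\mu\|_1,\|\mu'\|_1\le1$. This quantity is dilation invariant.

\begin{lemma}\label{link}
There are $N$ and $\kappa$, depending only on $m$ and $d$, with the following property for
all small $\tau>0$. Let $X,X'$ be sets of $N$ points at distance $D$, each
$3\tau D$-separated and of diameter at most $D$. If $\mathcal I(X,X')\le\tau^\kappa$, then
four points of $X$ and four points of $X'$ become dual after being moved by at most $\tau D$.
\end{lemma}

\begin{proof}
Put $r=2\dim P_m$. We first show that, for $N$ large, disjoint $N$-point sets with
${\rm rank}\,(G(x-y))_{X\times X'}\le r$ contain dual subsets.

Fix $y_1,\ldots,y_n\in X'$, with $n$ chosen below. The vectors $(G_{y_j}(x))_j$, $x\in X$,
lie in a subspace of dimension $r$. By Theorem \ref{cells}, the set of all $x$ for which this
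vector lies in that subspace is a union of at most $N_0(n)$ analytic cells. If $N>3N_0(n)$,
one cell contains four points of $X$. Join them by an analytic path in the cell. Along the
path the $G_{y_j}$ span at most $r$ dimensions, and the $Q_{y_j}$ span a complex space $U$
of dimension at most $5$. With a prime for the derivative along the path, $Q_{y}'/Q_{y}$
equals $-4\pi G_y'$ for $d=2$ and $16\pi^2Q_y'G_y^2$ for $d=3$. So all $Q_{y_j}'/Q_{y_j}$ lie
in a complex space $U'$ of analytic functions of dimension at most $5r^2$. Consider
\[
\{([f],[\lambda:h])\in\mathbb P(U)\times\mathbb P(\C\oplus U');\ \lambda f'=hf\}.
\]
This variety has no point with $\lambda=0$. Its projection to the second factor is a
projective variety which misses a hyperplane, so it is finite. Since $f'/f$ determines $[f]$,
the variety itself is finite. It is a linear section of a Segre variety, so by B\'ezout's
theorem it has at most $C(r)$ points. If $n>3C(r)$, four of the $Q_{y_j}$ are proportional
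along the path. This gives the dual subsets.

Now scale to $D=1$. Neutrality has codimension at most $r/2$, so the matrix $(G(x-y))$ is
within $C\mathcal I(X,X')$ of a matrix of rank at most $r$. The sum of the squares of its
minors of order $r+1$ is therefore $O(\tau^{2\kappa})$. This sum is an analytic function of
the $2N$ points, which after a translation range over a compact subset of its domain. For
$\kappa$ large, Theorem \ref{loj} gives a zero of this function within distance $\tau$. The
points of that configuration are still distinct, and the first part applies to it.
\end{proof}

\begin{lemma}\label{mobius}
If $T,T'$ are dual, then $d=3$ and each of $\{Q_x\}_{x\in T}$, $\{Q_x\}_{x\in T'}$ spans three
dimensions. Moreover, there are $z\in\R^3$, $r>0$ and a continuous map
$\sigma=(\sigma_1,\sigma_2)$ from $\R^3\cup\{\infty\}$ to the unit sphere of $\C^2$ such that
$\sigma_1=0$ on $T$, $\sigma_2=0$ on $T'$,
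\begin{equation}\label{conf}
|\sigma(x)-\sigma(y)|^2=\frac{|x-y|^2}{f(x)f(y)},\qquad f(x)=\frac{r^2+|x-z|^2}{2r},
\end{equation}
and $f(x)\sigma(x)$ is a linear function of $Q_x$.
\end{lemma}

\begin{proof}
We use the standard Lorentz model of M\"obius geometry. The span of all $Q_x$ carries a form
of signature $(d+1,1)$ with $Q_x\cdot Q_y=-|x-y|^2/2$. Three distinct points have nonzero Gram
determinant. So the spans $W,W'$ belonging to $T,T'$ have dimension at least $3$. Their pairing
has rank $1\ge\dim W+\dim W'-d-2$. Hence $d=\dim W=\dim W'=3$ and $W'^\perp\subset W$. Thus
$W^\perp$ and $W'^\perp$ are orthogonal positive definite planes. Complete them by a unit
timelike vector. In the corresponding orthonormal coordinates the null vector $Q_x$ is
$f(x)(1,\sigma_1(x),\sigma_2(x))$. The time coordinate $f$ is a combination of $1,x,|x|^2$
without zeros, which we take positive. The normalization of the timelike vector gives the form
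stated in (\ref{conf}).
\end{proof}

\subsection{A sequence of nodes}
We first extract from $\Gamma$ a sequence of finely connected pieces. Put $\delta=10^{-5}$.

\begin{lemma}\label{pieces}
Let $0<\theta\le\delta/2$. There are $\ell_n>0$ with $\sum\ell_n^2<\infty$, points
$z_n\in\Gamma$ and finite sets $S_n\subset\Gamma\cap\overline{B_{\ell_n}(z_n)}$ such that:
\begin{enumerate}
\item[(i)] $S_n$ is a sequence starting at $z_n$ with steps less than $2\theta\ell_n$, and
$\diam S_n\ge\ell_n/2$;
\item[(ii)] $1/2\le\ell_{n+1}/\ell_n\le2$ and $\dist(S_n,S_{n+1})\le4\delta\ell_n$;
\item[(iii)] $|z_j-z_k|\ge\delta\ell_k$ for $j\ne k$, and $\dist(z_j,S_k)\ge\delta\ell_k$ if
$\ell_j<\ell_k$;
\item[(iv)] $\ell_j^2+\cdots+\ell_k^2\le C\theta^{-2}|z_j-z_k|^2$ for $j<k$, with an absolute
constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a sequence violating Assumption \ref{ass}. For each $n$, minimize the sum of squared steps
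over its subsequences from the first to the $n$-th term. By local finiteness and a diagonal
argument we obtain a sequence $(\gamma_i)_{i\ge0}$ of distinct points whose steps
$d_i=|\gamma_{i+1}-\gamma_i|$ are square summable and satisfy
\begin{equation}\label{geod}
d_a^2+\cdots+d_{b-1}^2\le|\gamma_a-\gamma_b|^2\qquad(a<b).
\end{equation}
Let $S(i,\ell)=\{\gamma_i,\ldots,\gamma_{i'}\}$ be the longest such run in
$\overline{B_\ell(\gamma_i)}$. Call it \textit{rough} if $d_g\ge\theta\ell$ for some
$g\in[i,i']$. Take $\ell_0$ so large that no $S(i,\ell_0)$ is rough.

We delete indices in stages $\ell=\ell_0/2,\ell_0/4,\ldots$. At stage $\ell$, a remaining index
$i$ is \textit{due} if $S(i,\ell)$ is rough, or if $i-1$ or $i+1$ was deleted at an earlier stage.
While some $i$ is due, we select the piece $S(i,\ell)$, with \textit{base} $i$. We let $a$ and $b$
be the first and last remaining indices whose points lie within $\delta\ell$ of this piece, and
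delete all of $[a,b]$.

Each stage is finite, and each index is eventually deleted. If $i$ remains at stage $\ell$, then
$S(i,2\ell)$ is not rough. Two of the intervals $[a,b]$ are either disjoint, or the earlier one
lies in the interior of the later one. So the maximal intervals partition the indices. Let $S_n$
be their pieces in the natural order, with stages $\ell_n$, bases $i_n$, and $z_n=\gamma_{i_n}$.
Then (i) and (iii) hold by construction. Adjacent indices are deleted at the same or at consecutive
stages, which gives (ii).

A selected rough piece of stage $\ell$ has a step with $\theta\ell\le d_g<2\theta\ell$ and
$\gamma_g\in S(i,\ell)$. The base points of one stage are $\delta\ell$-separated, so each $g$ serves
at most $C$ pieces. A selected piece which is not rough has its base next to the interval of a piece
of stage $2\ell$, its parent. A parent has at most two children. Hence the sum of $\ell^2$ over all
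pieces selected up to any stage is at most $C\theta^{-2}\sum d_g^2$ plus half of itself. So
$\sum\ell_n^2<\infty$.

For (iv), apply the same count to all selected pieces with base in $[i_j,i_k]$. The index $i_j$ lies
only in the interval of $S_j$, and likewise for $i_k$. So the parent of any of these pieces, other
than $S_j$ and $S_k$, is again one of them. The rough pieces with $g<i_k$ contribute at most
$C\theta^{-2}|z_j-z_k|^2$, by (\ref{geod}). A rough piece with $g\ge i_k$ contains $z_k$, so it was
not selected before $S_k$. There are at most $C$ such pieces per stage, and they contribute at most
$C\ell_k^2$. Finally $\ell_j,\ell_k\le|z_j-z_k|/\delta$.
\end{proof}

For a sequence of sets $Y_n$ with lengths $\ell_n$ we write $D_{jk}=\dist(Y_j,Y_k)$ and
$T_{jk}=T_{kj}=\ell_j^2+\cdots+\ell_k^2$ $(j<k)$. The point of the next statement is that the
exponent $A$ does not depend on $m'$.

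\begin{proposition}\label{wire}
Fix $m$, and let $N$ be as in Lemma \ref{link}. There is $A=A(m,d)$ with the following property.
For every $m'$ there is $L$ such that for all small $\e$ one can find $(N,m',L)$-nodes
$Y_n\subset\Gamma$, lengths $\ell_n>0$ with $\sum\ell_n^2<\infty$, and real $m$-neutral charges
$\mu_n$ on $Y_n^\circ$ satisfying
\begin{gather}
\diam Y_j\le\e\min(\ell_j,D_{jk}),\qquad T_{jk}\le\e^{-A}D_{jk}^2\qquad(j\neq k),\label{w1}\\
\|\mu_n\|_1\le\e^{-A}\ell_n^{d/2-1},\qquad|\langle\mu_n,G\mu_{n+1}\rangle|\ge1 .\label{w2}
\end{gather}
\end{proposition}

\begin{proof}
We use Lemma \ref{pieces} with $\theta=\e^{200}$ and Proposition \ref{node} with $a=183$. Put
$\tau=\e^b$, where $b$ is a large absolute constant. A quantity is \textit{negligible} if it is
$O(\tau\e^{-C})$ with $C$ independent of $b$. Two nodes are \textit{linked} if
$\mathcal I(Y^\circ,Y'^\circ)>\tau^{2\kappa}$.

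Call $S_j,S_k$ neighbors if their distance is at most $\frac\delta2\max(\ell_j,\ell_k)$. By (iii),
neighbors have comparable lengths, and each piece has at most $C$ neighbors. So by (i) we can choose
successively $x_n\in S_n$ with $|x_j-x_k|\ge c\max(\ell_j,\ell_k)$ for all $j\ne k$. When working
with $S_n$ we normalize $z_n=0$, $\ell_n=1$.

\textit{Step 1: one node in each piece.} Take an $\e^{42}$-separated set of at least $\e^{-40}$
points in $S_n\cap B_\e(x_n)$. Call four of them \textit{cyclic} if the parallelepiped spanned by
the coefficient vectors of their polynomials $Q_x$ has volume at most $\tau$. Consider a maximal
subset without cyclic quadruples. If it has at least $\e^{-10}$ points, call it $X_n$. Otherwise one
of its triples forms a cyclic quadruple with each of at least $\e^{-10}$ other points, and we let
$X_n$ be the set of those points. Put $\varrho_n=\diam X_n\in[\e^{42},2\e]$. Some ball of diameter
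$\e^2\varrho_n$ contains at least $1/\e$ points of $X_n$, and hence a node $Y_n\subset X_n$. We call
the $\e\varrho_n$-neighborhood of $Y_n$ its \textit{guard}. We shall use the following.
\begin{quote}
$(*)$ If four points of $Y_n$, moved by $O(\tau^2)$, have polynomials spanning a three-dimensional
space $W$, then $\dist(Q_x,W)$ is negligible for all $x\in X_n$.
\end{quote}
Indeed, the four points are cyclic, so the second case occurred. By the Gram determinant in the proof
of Lemma \ref{mobius}, the polynomials of three of our points span a volume at least $c\e^{126}$. So
all $Q_x$, $x\in X_n$, are negligibly close to the span of the chosen triple, and this span is
negligibly close to $W$.

\textit{Step 2: unlinked nodes.} We go through $n=1,2,\ldots$. Suppose $Y_n$ and $Y_{n+1}$ are not
linked. Lemma \ref{link} gives dual sets $T,T'$, so $d=3$. Let $\sigma,z,r$ be as in Lemma
\ref{mobius}. The circles $\{\sigma_1=0\}$ and $\{\sigma_2=0\}$ are $\sqrt2$ apart. So one of them is
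at distance at least $1/\sqrt2$ from $\sigma(\infty)$; let $n'\in\{n,n+1\}$ be the index of its node.
By (\ref{conf}),
\begin{equation}\label{near}
|\sigma(x)-\sigma(\infty)|\ge1/2\quad\mbox{implies}\quad|x-z|\le4r .
\end{equation}
Applied to $T$ or $T'$, this gives $r\ge c\e^{42}$ and $|z|\le C+4r$. Also $r\le C$, by (\ref{conf})
for $x\in T$, $y\in T'$. So $\sigma$ is $C\e^{-42}$-Lipschitz, and the coefficients of $f\sigma$ are
$O(\e^{-42})$. By $(*)$, $\sigma_1$ is negligible on $X_n$ and $\sigma_2$ is negligible on $X_{n+1}$.
Using (\ref{near}) again, $X_{n'}\subset\overline{B_{4r}(z)}$, and so $\varrho_{n'}\le8r$.

Put $\psi=|\sigma_1|^2=1-|\sigma_2|^2$. We claim that $\psi\ge1/4$ somewhere on $S_n$, or $\psi\le3/4$
somewhere on $S_{n+1}$. Otherwise $\dist(\sigma(S_n),\sigma(S_{n+1}))\ge1/3$. Choose $x,y\in S_n$ and
$x',y'\in S_{n+1}$ with $|x-x'|\le4\delta$, $|x-y|\ge1/4$, $|x'-y'|\ge1/8$; then $|y-y'|\le7$. Since
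$\sigma$ preserves cross-ratios,
\[
\frac1{36}\le\frac{|x-x'||y-y'|}{|x-y||x'-y'|}\le896\,\delta,
\]
which is false. So along one of the two pieces $\psi$ crosses an interval of length $1/5$, in steps
$O(\e^{158})$.

\textit{Step 3: an intermediate node.} An intermediate node will have as guard its
$\e^{43}$-neighborhood. Consider the guards of the nodes already placed in $S_n$, $S_{n+1}$ and their
neighbors. There are at most $C$ of them, and $\psi$ varies by $O(\e)$ on each. For $Y_{n'}$ this
follows from $\varrho_{n'}\le8r$ and $f\ge r/2$. For the other nodes of Step 1 it holds because they
are at distance at least $c$ from $Y_{n'}$, so that $f\ge c$ on their guards. For intermediate nodes it
follows from the Lipschitz bound.

Therefore the piece found in Step 2 contains $c\e^{-140}$ points outside these guards whose values of
$\psi$ are $\e^{140}$-separated. The points themselves are $\e^{183}$-separated. Some ball of diameter
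$\e^{45}$ contains at least $1/\e$ of them, and hence a node $Y$.

This node is linked to $Y_n$. Otherwise Lemma \ref{link} gives dual sets $T_1,T_2$ negligibly close to
points of $Y_n$ and $Y$. By (\ref{conf}), the matrix $(|\sigma(x)-\sigma(y)|^2)_{T_1\times T_2}$ has rank
one. Take distinct $y,y'\in T_2$. After exchanging them if necessary, there is $t\in(0,1]$ such that
\[
(1-t)-\Re\bigl(\overline{\sigma_2(x)}\,(\sigma_2(y)-t\sigma_2(y'))\bigr)
\]
is negligible for all $x\in T_1$. The four numbers $\sigma_2(x)$ are $c\e^{84}$-separated and negligibly
close to the unit circle. So $1-t$ and $\sigma_2(y)-\sigma_2(y')$ are negligible. For $b$ large this
contradicts the separation of the values of $\psi$. In the same way, using $\sigma_1$, the node $Y$ is
linked to $Y_{n+1}$. We insert $Y$ between $Y_n$ and $Y_{n+1}$ and give it the length $\ell_n$.

\textit{Step 4: conclusion.} Renumber all nodes, and return to the original units. The guards give the
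first inequality in (\ref{w1}), and also $D_{jk}\ge c\e^{43}\max(\ell_j,\ell_k)$. Together with (iv), this
gives the second inequality. Consecutive nodes are linked, and their distance is at most $C\ell_n$. So the
form $\beta_n(\mu,\mu')=\langle\mu,G\mu'\rangle$ on real $m$-neutral charges on $Y_n^\circ$, $Y_{n+1}^\circ$
has norm at least $c\tau^{2\kappa}\ell_n^{2-d}$.

For two seminorms on a finite-dimensional normed space, some vector of the unit ball gives each at least a
quarter of its maximum: take one of the two maximizers or their midpoint. Apply this successively to
$|\beta_{n-1}(\mu_{n-1},\cdot)|$ and $\mu\mapsto\|\beta_n(\mu,\cdot)\|$. We get $\|\mu_n\|_1\le1$ with
$|\beta_n(\mu_n,\mu_{n+1})|\ge\|\beta_n\|/16$. Multiplying $\mu_n$ by $\e^{-A}\ell_n^{d/2-1}$ gives (\ref{w2}).
\end{proof}

\subsection{Making consecutive interactions dominant}
\begin{lemma}\label{thin}
There is an absolute integer $p\ge3$ with the following property. Let $t_n>0$ be summable,
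$T_{jk}=t_j+\cdots+t_k$, and let $a_{jk}$ $(j<k)$ be real numbers with
\[
|a_{n,n+1}|\ge1,\qquad|a_{jk}|\le\Lambda\bigl(\min(t_j,t_k)/T_{jk}\bigr)^{4p}.
\]
Then there are $n_1<n_2<\cdots$ and $M_j\in[1,49\Lambda]$ such that the numbers
\[
s_j=M_jt_{n_j},\qquad g_j=\sqrt{s_js_{j+1}},\qquad b_{jk}=(M_jM_k)^pa_{n_jn_k}
\]
satisfy $|b_{j,j+1}|\ge1$ and, for all complex sequences $\zeta$,
\begin{equation}\label{schur}
\sum_{j}\sum_{k\ge j+2}(g_j+\cdots+g_{k-1})|b_{jk}\zeta_j\zeta_k|\le\frac1{10}\sum_js_j|\zeta_j|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$. Among increasing sequences $(n_j)$ from $1$ to $n$, with numbers $M_j\ge1$ such that
$|b_{j,j+1}|\ge1$, choose one minimizing the cost
\[
\sum_js_j+\sum_j\max(s_j,s_{j+1}).
\]
Let $M=M_j$ be the largest multiplier. For each of the at most two steps adjacent to $n_j$, the
corresponding sum $T$ satisfies $1\le M^{2p}\Lambda(t_{n_j}/T)^{4p}$. So
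$T\le M^{1/2}\Lambda^{1/(4p)}t_{n_j}$. Insert all indices skipped by these steps, with multiplier $1$, and
reset $M_j$ to $1$. This is admissible. It saves $(M-1)t_{n_j}$ and costs at most $3T$ for each step. Hence
$M-1\le6M^{1/2}\Lambda^{1/(4p)}$, and $M\le49\Lambda$.

Next let $k\ge j+2$, $I=I_{jk}=s_{j+1}+\cdots+s_{k-1}$ and $s=\min(s_j,s_k)$. Deleting the terms between $j$
and $k$ saves at least $I+s$. Increasing the smaller of $s_j,s_k$ by $x$ costs at most $3x$, and multiplies
$b_{jk}$ by $(1+x/s)^p$. By minimality,
\begin{equation}\label{gap}
|b_{jk}|\le\Bigl(\frac43+\frac I{3s}\Bigr)^{-p}.
\end{equation}
The bound on $T$ above gives $t_{n_j}\le C(\Lambda)t_{n_{j+1}}$, so each index has finitely many possible
successors. Letting $n\to\infty$, a diagonal argument gives an infinite sequence with $M_j\le49\Lambda$,
$|b_{j,j+1}|\ge1$ and (\ref{gap}).

Put $K_{jk}=K_{kj}=|b_{jk}|(g_j+\cdots+g_{k-1})/\sqrt{s_js_k}$ for $k\ge j+2$. Since
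$g_j+\cdots+g_{k-1}\le\sqrt{s_js_{j+1}}+\sqrt{s_kI}+I$, and
$|b_{jk}|\le C(3/4)^p(1+I/s_j)^{-1}(1+I/s_k)^{-2}$ by (\ref{gap}), we have
\[
K_{jk}\le C\Bigl(\frac34\Bigr)^p\frac{s_k}{I+s_k}
\left(\sqrt{\frac{s_{j+1}}I}+\frac{\sqrt{I/s_j}}{1+I/s_j}\right).
\]
Fix $j$. As $I_{j,k+1}=I_{jk}+s_k$, the sum of $s_k/(I+s_k)$ over the $k$ with $I_{jk}\in[x,2x)$ is at most
$2$. Summing over dyadic $x\ge s_{j+1}$ gives $\sum_{k>j}K_{jk}\le C(3/4)^p$ with an absolute $C$. The sum
over $k<j$ is estimated symmetrically. For $p$ large, Schur's test gives (\ref{schur}).
\end{proof}

\subsection{Proof of Proposition \ref{source}}
Apply Proposition \ref{wire} with $m=8p$. Below, $A$ denotes various exponents depending only on $d$, while
$C$ may depend on $m'$. We shall choose first $m'\ge m$ large and then $\e$ small. Put $t_n=\ell_n^2$.

\textit{Step 1: estimates.} Let $q$ on $Y_j$ be $l$-neutral and $q'$ on $Y_k$ be $l'$-neutral, where $l\ge0$,
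$l'\ge1$ and $j\ne k$. Taylor's formula gives
\begin{equation}\label{taylor}
|\langle q,Gq'\rangle|\le C\|q\|_1\|q'\|_1D_{jk}^{2-d}
\Bigl(\frac{\diam Y_j}{D_{jk}}\Bigr)^{l}\Bigl(\frac{\diam Y_k}{D_{jk}}\Bigr)^{l'}.
\end{equation}
By (\ref{w1}) and (\ref{w2}), $a_{jk}=\langle\mu_j,G\mu_k\rangle$ satisfies the hypothesis of Lemma \ref{thin}
with $\Lambda=\e^{-A}$. Pass to the subsequence given there, renumber, and replace $\mu_j$ by $M_j^p\mu_j$. Then
(\ref{w1}) and (\ref{w2}) still hold, (\ref{schur}) holds with $b_{jk}=\langle\mu_j,G\mu_k\rangle$, and
\begin{equation}\label{gs}
t_n\le s_n\le\e^{-A}t_n,\qquad g_j+\cdots+g_{k-1}\le\e^{-A}D_{jk}^2 .
\end{equation}

The matrices $(t_jt_k/T_{jk}^2)$ and $(t_j^{1/2}t_k^{3/2}/T_{jk}^2)$, $j\ne k$, have norm at most an absolute
constant on $l^2$. The first has row sums at most $2$, by telescoping. For the second, take consecutive
intervals $I_n\subset\R$ of lengths $t_n$ and put $f=|x_j|t_j^{-1/2}$ on $I_j$. Then
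$\sum_j|x_j|t_j^{1/2}t_k/T_{jk}^2$ is at most a constant times the infimum on $I_k$ of the maximal function of
$f$, and the Hardy--Littlewood theorem applies.

For sequences of charges $q_n$ on $Y_n$, of functions $\Phi_n$ on $Y_n$, and of real numbers $J_n$, put
\[
\|q\|^2=\sum\ell_n^{4-d}\|q_n\|_1^2,\qquad\|\Phi\|^2=\sum\ell_n^d\|\Phi_n\|_\infty^2,\qquad
\|J\|=\sum g_n|J_n| .
\]
Let $(\mathcal Gq)_n$ be the restriction of $\sum_{k\ne n}Gq_k$ to $Y_n$. By (\ref{w1}) we have
$(\diam Y_k/D_{jk})^l\le\e^{l-5}(\ell_k/D_{jk})^5$ for $l\ge5$. Combine this with (\ref{taylor}), (\ref{gs}) and
the two matrix bounds. For $l$-neutral $q_n$ and $m$-neutral $q_n'$, where $l\in\{m,m'\}$, we obtain
\begin{gather}
\|\mathcal Gq\|\le C\e^{l-A}\|q\|,\label{e1}\\
\sum_{j<k}(g_j+\cdots+g_{k-1})\bigl(|\langle q_j,Gq'_k\rangle|+|\langle q'_j,Gq_k\rangle|\bigr)
\le C\e^{l-A}\|q\|\|q'\| .\label{e2}
\end{gather}

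\textit{Step 2: the fixed point.} Put $S=\sum s_n<\infty$ and let $\|J\|\le2S$. Define $\zeta_n\in\C$ by
$\zeta_1>0$ and
\[
|\zeta_n|^2=1+\frac{g_{n-1}|J_{n-1}|+g_n|J_n|}{s_n},\qquad
\arg\frac{\zeta_{n+1}}{\zeta_n}=\arcsin\frac{J_n}{b_{n,n+1}|\zeta_n\zeta_{n+1}|},
\]
with $g_0=J_0=0$. This makes sense because $|\zeta_n\zeta_{n+1}|\ge|J_n|$. We have
\begin{equation}\label{zeta}
b_{n,n+1}\Im(\bar\zeta_n\zeta_{n+1})=J_n,\qquad\sum s_n|\zeta_n|^2\le5S .
\end{equation}
By (\ref{w2}) and (\ref{e1}) there is $A_1=A_1(d)$ such that $\zeta\mu=(\zeta_n\mu_n)$ and $\mathcal G(\zeta\mu)$
have norm at most $\e^{-A_1}\sqrt S$. The set
\[
\mathcal K=\{(J,\Phi);\ \|J\|\le2S,\ \|\Phi\|\le2\e^{-A_1}\sqrt S\}
\]
is convex, and compact in the product topology. For $(J,\Phi)\in\mathcal K$ let $r_n$ be the charge which the node
$Y_n$ assigns to $(\zeta_n\mu_n,\Phi_n)$, and let $q_n=\zeta_n\mu_n+r_n$. Then $\|r\|\le C\e^{-A}\sqrt S$. Put
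$\Phi'=\mathcal Gq$ and $J_n'=1+J_n-F_n$, where
\[
F_n=\sum_{j\le n}\Im\langle q_j,\Phi_j'\rangle=\sum_{j\le n<k}\Im\langle q_j,Gq_k\rangle .
\]
By (\ref{zeta}), the contribution of $\zeta_n\mu_n$ and $\zeta_{n+1}\mu_{n+1}$ to $F_n$ is $J_n$. Since
$\sum g_n\le S$, the estimates (\ref{schur}), (\ref{e1}) and (\ref{e2}) give
\[
\|J'\|\le S+\tfrac12S+C\e^{m'-A}S,\qquad\|\Phi'\|\le(\e^{-A_1}+C\e^{m'-A})\sqrt S .
\]
Choose $m'>A$ and then $\e$ small. Then $(J,\Phi)\mapsto(J',\Phi')$ maps $\mathcal K$ into itself. The map is
continuous. Indeed, each $q_n$ depends continuously on finitely many coordinates, and the series for $\Phi_n'$
converges uniformly on $\mathcal K$ by the Cauchy--Schwarz inequality.

By the Schauder--Tychonoff theorem there is a fixed point. There $\Phi=\mathcal Gq$ and all $F_n=1$. As
$\langle q_n,Gq_n\rangle$ is real,
\[
\sum_{y\in Y_n}\Im\bigl(\overline{(q_n)_y}\,(Gq_n(y)+\Phi_n(y))\bigr)=\Im\langle q_n,\Phi_n\rangle
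=\begin{cases}1&(n=1),\\0&(n\ge2).\end{cases}
\]
By (\ref{flux}), each of these sums has at most one nonzero term. So, over all $n$, exactly one term is nonzero.

\textit{Step 3: square integrability.} By neutrality and scaling,
$\|Gq_n\|_{L^2}\le C\ell_n^{2-d/2}\|q_n\|_1$. By the Fourier transform, $(Gq_j,Gq_k)$ is the interaction of $q_j$
and $q_k$ through the fundamental solution of $\Delta^2$, whose derivatives of order $2m$ are $O(|x|^{4-d-2m})$.
So for $j\neq k$
\[
|(Gq_j,Gq_k)|\le C\e^{-A}\frac{t_jt_k}{T_{jk}^2}\,\ell_j^{2-d/2}\|q_j\|_1\,\ell_k^{2-d/2}\|q_k\|_1 .
\]
Since $\|q\|<\infty$, the series $u=\sum Gq_n$ converges in $L^2(\R^d)$. Its sum is harmonic off $\bigcup Y_n$. At
$y\in Y_n$ we have $u_{y,1}=Gq_n(y)+\Phi_n(y)$, and $u_{y,0}$ is a fixed nonzero real multiple of $(q_n)_y$. At the
other points of $\Gamma$ we have $u_{\gamma,0}=0$. Step 2 now gives Proposition \ref{source}, and the proof of
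Theorem \ref{main} is complete. \qed

\section{Random point interactions}
\begin{proof}[Proof of Corollary \ref{poisson}]
Let $\beta>d$ and choose $t$ with $d/(\beta+d)<t<1/2$. For small $c$, the balls with centers $n^te_1$ and radii
$cn^{t-1}$ are disjoint. Their intensity grows like a positive power of $n$. By the Borel--Cantelli lemma, almost
surely all but finitely many of them contain a point of $\Gamma_\omega$. These points have steps $O(n^{t-1})$, so
Assumption \ref{ass} fails.

Let $\beta\le d$ and $R\in\mathbb N$. The density of the intensity measure in $B_{3R}(0)$ is at most $CR^d$. Let
$Z_R$ be the sum of
\[
\exp\sum_{j=1}^n\bigl(R|x_j-x_{j-1}|-bR^2|x_j-x_{j-1}|^2\bigr)
\]
over all finite sequences $x_0,\ldots,x_n$ of distinct points of $\Gamma_\omega\cap B_{3R}(0)$. The factorial moment
formula for the Poisson process gives, for a large constant $b\ge1$,
\[
\mathbb E Z_R\le CR^{2d}\sum_{n\ge0}\Bigl(C\int_{\R^d}e^{|x|-b|x|^2}dx\Bigr)^n\le C'R^{2d}.
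\]
So almost surely $Z_R<e^{R^2/2}$ for all large $R$. A sequence violating Assumption \ref{ass} has a tail whose squared
steps sum to at most $1/(2b)$. For large $R$, this tail, stopped on leaving $B_{2R}(0)$, has length at least $R$. It
contributes at least $e^{R^2/2}$ to $Z_R$. Hence Assumption \ref{ass} holds almost surely. Theorem \ref{main} gives both
assertions.
\end{proof}

\section{Appendix}
\subsection{Zero sets of analytic functions}
The first result is the analytic cell decomposition of van den Dries--Miller \cite{DM}, applied to the fibers of a
definable set.

\begin{theorem}\label{cells}
Let $Z\subset\R^{a}\times\R^d$ be definable in the real field with the exponential function. There is $N_0$ such that
every fiber $\{x;\ (t,x)\in Z\}$ is a union of at most $N_0$ analytic cells. Each cell is a point or a submanifold
analytically diffeomorphic to some $\R^j$.
\end{theorem}

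\begin{theorem}[{\L}ojasiewicz \cite{Lo}]\label{loj}
Let $f$ be real analytic on an open set $\Omega\subset\R^n$, with zero set $Z\neq\emptyset$. For every compact
$K\subset\Omega$ there are $C,\kappa>0$ such that $\dist(x,Z)^\kappa\le C|f(x)|$ on $K$.
\end{theorem}

Let $K$ be an uncountable subset of a second countable real analytic manifold. Among the connected embedded analytic
submanifolds which contain uncountably many points of $K$, we call one of least dimension a \textit{hull} of $K$.

\begin{lemma}\label{hull}
An analytic function on a connected open subset of a hull of $K$ either vanishes identically or has only countably many
zeros in $K$.
\end{lemma}

\begin{proof}
In local coordinates, each zero of a nonzero analytic function $f$ lies in one of the sets
$\{\partial^\beta f=0,\ \nabla\partial^\beta f\ne0\}$. So the zeros are covered by countably many connected analytic
submanifolds of smaller dimension. Each of them contains only countably many points of $K$.
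\end{proof}

\end{document}
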